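# Sharp thresholds for high rank varieties: extension, universality and the Nullstellensatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kazhdan and Ziegler proved that a weakly polynomial function of degree $a$ on a degree $d$ hypersurface over $\mathbb F_q$ extends to a polynomial of degree $a$, provided that $q>ad$ and the rank is large in terms of $a$ and $d$. We show that the exact condition is $a\le q+d-2$. In this range a rank depending only on $d$ suffices. For every larger $a$, extension fails on every hypersurface of sufficiently high rank. We also prove their universality theorem with the optimal order of rank, and their Nullstellensatz in the optimal range of degrees. All results hold for systems of polynomials and in every characteristic.

## 1. Results

The field $k$ is either $\mathbb F_q$, of characteristic $p$, or algebraically closed. Polynomials are formal polynomials. Fix integers $d_1,\dots,d_c\ge2$, and put $d=\max d_i$ and $\delta=\min d_i$. A *system* on a finite-dimensional space $V$ is a tuple $P=(P_1,\dots,P_c)$ with $\deg P_i\le d_i$. Its set of $k$-rational zeros is $X_P$.

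Let $\tilde P_i=\Delta_{h_1}\cdots\Delta_{h_{d_i}}P_i$ be the associated $d_i$-linear form. Consider all the forms $T=\sum_{d_i=e}\lambda_i\tilde P_i$, with $e$ arbitrary and $\lambda\neq0$.

- The *rank* $\operatorname{rk}P$ is the least $r$ such that one of these forms is a sum of $r$ products of two polynomials of degree $<e$. This is the nc-rank of [KZ], with their normalization of families.
- Over $\mathbb F_q$, the *analytic rank* $\operatorname{ar}P$ is the least value of $-\log_q\mathbb E\,\chi(T)$, where $\chi$ is a nontrivial additive character.

A function on $X_P$ is *weakly polynomial of degree $\le a$* if it is a polynomial of degree $\le a$ on every affine subspace contained in $X_P$.

### Previous results

Kazhdan and Ziegler proved the following three theorems [KZ, Theorems 1.10, 1.4, 1.12 and their versions for systems].

* **Extension.** Suppose that $k$ is algebraically closed, or that $q>ad$ (their proof uses a root of unity of order $>ad$). If $\operatorname{rk}P\ge r(a,d,c)$, then weakly polynomial functions of degree $\le a$ on $X_P$ extend to polynomials of degree $\le a$. The theorem is restated in [KZ2] and applied to codes in [GKL]. I know of no improvement of either hypothesis for general $a$.
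* **Universality.** If the rank exceeds a polynomial in $m$ and $c$, then every system in $m$ variables is an affine pullback of $P$, in almost equally many ways. Combined with the recent linear bound of Chen and Ye [CY], their argument needs rank of order $m^d$. For a single form in characteristic zero, Beheshti and Riedl [BR] proved that the Fano scheme of $m$-planes is irreducible of the expected dimension under a hypothesis of order $m^{d-1}$.
* **Nullstellensatz.** If the rank is large, then a polynomial of degree $<q/(d_1\cdots d_c)$ vanishing on $X_P$ lies in the ideal $(P)$.

### New results

**Theorem 1 (the exact extension threshold).** There is $C=C(d)$ such that the following hold.

(a) Let $\operatorname{rk}P\ge(2c)^C$. Suppose that $k$ is algebraically closed, or that $k=\mathbb F_q$ and $a\le q+\delta-2$. Then every weakly polynomial function of degree $\le a$ on $X_P$ is the restriction of a polynomial of degree $\le a$.

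(b) Let $k=\mathbb F_q$ and $a\ge q+\delta-1$. Then the conclusion of (a) is false for every $P$ with $\operatorname{rk}P\ge Cc\,(a/q)^{d-1}$.

Thus $q>ad$ is replaced by the necessary and sufficient condition $q\ge a-\delta+2$, and the rank bound no longer depends on $a$.

Let $\kappa_P$ send an affine map $\phi:k^m\to V$ to the system $P\circ\phi$. Put
$$N(m)=\sum_i\binom{m+d_i}{d_i},\qquad n(m)=\sum_i\binom{m+d_i-1}{d_i-1}=O_d(cm^{d-1}).$$

**Theorem 2 (optimal universality).** Let $m,s\ge1$.

(a) Let $k=\mathbb F_q$ and $\operatorname{ar}P\ge2^d\big((d+2)n(m)+s\big)$. Then every system $R$ on $k^m$ satisfies
$$\big|q^{N(m)}\Pr_\phi[P\circ\phi=R]-1\big|\le q^{-s}.$$

(b) Let $k$ be algebraically closed and $\operatorname{rk}P\ge C(d)\,n(m)$. Then $\kappa_P$ is surjective and flat. Its fibres are irreducible, of dimension $(m+1)\dim V-N(m)$.

(c) If $m\ge d^2$, then over every finite field there is a system with $\operatorname{ar}P\ge n(m)/d^2-d$ for which $\kappa_P$ is not surjective.

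For $c=1$ in characteristic zero, part (b) is close to [BR], whose constants are better.

**Theorem 3 (optimal Nullstellensatz).** Let $\operatorname{rk}P\ge(2c)^{C(d)}$, and let $F$ vanish on $X_P$. If $k=\mathbb F_q$, assume that $\deg F<q$. Then $F=\sum G_iP_i$ with $\deg G_i\le\deg F-d_i$. Over $\mathbb F_q$ this fails in degree $q$, for every such $P$.

From [KZ] I borrow the use of sums of monomials and their torus symmetry, and the hyperplane argument in Lemmas 11 and 12. Lemma 9 is the standard self-correction argument of low-degree testing (see [KR]). The induction for Theorem 2 is modelled on the proof of the Lovász local lemma. The counterexample was suggested by the roots of non-classical polynomials in [TZ].

## 2. Conventions and quoted facts

A number is *bounded* if it is at most $(2c)^{C(d)}$. *Large rank* means rank above a suitable bounded number. Bounded numbers never depend on $a$, $k$ or $\dim V$. Rank depends only on the top-degree parts of a system, and it does not increase under affine pullback.

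Over $\mathbb F_q$, a polynomial is *reduced* if it has degree $<q$ in each variable. The degree of a function is the degree of its unique reduced representative.

A *flat* of $P$ is an affine map $\phi:k^m\to V$ with $P\circ\phi=0$ formally. Let $W_a(P)$ be the space of functions $f:X_P\to k$ such that $f\circ\phi$ is a polynomial function of degree $\le a$ for every flat $\phi$. This space contains all weakly polynomial functions of degree $\le a$. For affine $\theta$, pullback maps $W_a(P)$ to $W_a(P\circ\theta)$. We say that $f\in W_a(P)$ *extends* if it is the restriction of a polynomial of degree $\le a$. We shall prove Theorem 1(a) for all of $W_a(P)$.

A subset of a vector space is *$s$-small* if it has density $\le q^{-s}$ (finite case), or if its Zariski closure has codimension $\ge s$ (closed case). Preimages of $s$-small sets under surjective affine maps are $s$-small. If $B\subset Y\times Y'$ is $s$-small, then some fibre of $B$ is $s$-small, and so is the set of $y$ with $\{y\}\times Y'\subset B$.

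For a vector $w$, write $\mu(w)$ for the product of its coordinates. We use the following known facts.

**(F1)** Over finite fields, $C(d)^{-1}\operatorname{rk}P\le\operatorname{ar}P\le2^d\operatorname{rk}P$. Indeed, taking multilinear parts shows that partition rank lies between rank and $2^d$ times rank. Analytic rank is at most partition rank [L], and partition rank is at most $C(d)$ times analytic rank [CY]. For Theorems 1(a) and 3, the earlier quasi-linear bound [MZ] would suffice.

**(F2)** A function on $\mathbb F_q^n$ has degree $<b$ if it has degree $<b$ on all affine subspaces of dimension at most $\lceil b/(q-q/p)\rceil$ [KR]. Over an infinite field, lines suffice, by interpolation.

**(F3)** A nonempty set defined by $e$ equations of degree $\le d$ is not $(de+1)$-small. This follows from Warning's second theorem in the finite case, and from Krull's theorem in the closed case.

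**(F4)** The system $\big(\sum_{l=1}^L\mu(w_{i,l})\big)_i$, in independent blocks of variables $w_{i,l}\in k^{d_i}$, has rank $\ge2^{-d}L$. This holds because a diagonal tensor with $L$ nonzero entries has partition rank $L$ [N].

**(F5)** A first-order statement that holds over every $\overline{\mathbb F}_p$ holds over every algebraically closed field. For fixed $\dim V$, conditions on rank, and on the dimension and irreducibility of fibres of constructible families, are first-order.

## 3. Universality

In this section we also allow independent linear forms to be appended to $P$, as members with $d_i=1$. A nonzero linear form has infinite analytic rank, so this does not change $\operatorname{ar}P$. Over $\mathbb F_q$ put
$$\varepsilon=q^{-\operatorname{ar}P/2^d}.$$

Write $\phi(t)=w_0+\sum_{j=1}^m t_jw_j$, with the $w_j$ independent and uniform in $V$. For $\alpha=(\alpha_0,\dots,\alpha_m)$ with $|\alpha|=d_i$, let $G_{i,\alpha}(w)$ be the coefficient of $t_1^{\alpha_1}\cdots t_m^{\alpha_m}$ in $P_i\circ\phi$. It depends only on the $w_j$ with $j\in\operatorname{supp}\alpha$. There are $N(m)$ indices $(i,\alpha)$, and each $j$ lies in the support of exactly $n(m)$ of them.

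**Lemma 4.** Let $G=\sum\lambda_{i,\alpha}G_{i,\alpha}$ with $\lambda\ne0$. Choose $(i_0,\alpha)$ with $\lambda_{i_0,\alpha}\neq0$ and $e=d_{i_0}$ maximal. Then $|\mathbb E\,\chi(G)|\le\varepsilon$, even if the $w_j$ with $j\notin\operatorname{supp}\alpha$ are fixed arbitrarily.

*Proof.* List the multiset $\alpha$ as $j_1,\dots,j_e$. Shifting $w_j$ by $h$ shifts $\phi(t)$ by $t_jh$, where $t_0=1$. Take differences in $w_{j_1},\dots,w_{j_e}$ with increments $h_1,\dots,h_e$. This turns $P_i\circ\phi$ into $t_{j_1}\cdots t_{j_e}\tilde P_i(h)$ if $d_i=e$, and into $0$ if $d_i<e$. So it turns $G$ into $T=\sum_{d_i=e}\lambda_{i,\alpha}\tilde P_i$. Applying Cauchy–Schwarz $e$ times gives $|\mathbb E\chi(G)|^{2^e}\le\mathbb E\chi(T)\le q^{-\operatorname{ar}P}$. ∎

*Proof of Theorem 2.* Write $n=n(m)$ and $N=N(m)$.

(a) The condition $P\circ\phi=R$ consists of $N$ equations $G_{i,\alpha}=b_{i,\alpha}$. For a set $E$ of these equations, let $\Pr(E)$ be the probability that all of them hold. Put $\eta=2q^{dn}\varepsilon$. Since $N\le(m+1)n\le n^2$ and $2n^2\le q^{2n}$, we have $N\eta\le q^{-s}\le1$. It therefore suffices to prove, by induction on $|E|$, that
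$$|q^{|E|}\Pr(E)-1|\le|E|\eta .$$

Choose $(i,\alpha)\in E$ with $d_i$ maximal, and let $E'=E\setminus\{(i,\alpha)\}$. Let $E_0\subset E'$ consist of the equations whose support is disjoint from $\operatorname{supp}\alpha$. Put $E_1=E\setminus E_0$, so that $|E_1|\le dn$. Expanding only the equations of $E_1$ in characters gives
$$1_E-q^{-1}1_{E'}=1_{E_0}\cdot q^{-|E_1|}\sum_{\lambda\in k^{E_1},\ \lambda_{i,\alpha}\ne0}\chi\big(\lambda\cdot(G-b)\big).$$
The factor $1_{E_0}$ is determined by the $w_j$ with $j\notin\operatorname{supp}\alpha$. By Lemma 4 and the inductive hypothesis,
$$|\Pr(E)-q^{-1}\Pr(E')|\le\varepsilon\Pr(E_0)\le2\varepsilon q^{-|E_0|}\le\eta\, q^{-|E|}.$$
This completes the induction.

(b) By (F5) we may take $k=\overline{\mathbb F}_p$. Over each finite subfield containing the coefficients of $P$ and $R$, the rank of $P$ is at least its rank over $k$. So (a) applies there with $s=1$, by (F1). By the Lang–Weil estimate, the fibre over $R$ has the stated dimension and exactly one component of that dimension. It is cut out by $N$ equations, so it has no smaller components. Finally, a morphism of smooth varieties is flat when all its fibres have the expected dimension.

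(c) Put $r=\lceil n/d^2\rceil-1$. Since $n\ge c(m+1)$, we have $r\ge c$. Choose $\theta_1,\dots,\theta_c\in\mathbb F_{q^r}$ linearly independent over $k$. On $V=(\mathbb F_{q^r})^d$ let $P_i=\operatorname{Tr}(\theta_ix_1\cdots x_{d_i})$.

Each form $T$ restricts to $\operatorname{Tr}(\theta h_1\cdots h_e)$ for some $\theta\ne0$, and the latter form has bias at most $(d-1)q^{-r}$. Analytic rank does not increase under restriction [L], so $\operatorname{ar}P\ge n/d^2-d$. On the other hand, $(m+1)\dim V<(m+1)n/d\le N$. So there are fewer affine maps than systems. ∎

**Lemma 5.** Let $k=\mathbb F_q$ and $m\le K$. Outside a set of density $q^{N(K)}\varepsilon^{1/2}$, every affine $\phi:k^m\to V$ has the following property. Each system $R$ on $k^K$ with $R|_{k^m\times0}=P\circ\phi$ equals $P\circ\psi$ for some affine extension $\psi$ of $\phi$.

*Proof.* Let $G_\lambda$ be a nontrivial combination of the coefficients whose support meets $\{m+1,\dots,K\}$. Put $A_\lambda(\phi)=\mathbb E_{w_{m+1},\dots,w_K}\chi(G_\lambda)$. After expanding the square, $\mathbb E_\phi|A_\lambda|^2$ is an average as in Lemma 4, with $2K-m$ in place of $m$. So it is at most $\varepsilon$. By Markov's inequality, $\sum_{\lambda\ne0}|A_\lambda(\phi)|<1$ outside a set of the stated density. For such $\phi$, Fourier inversion shows that the new coefficients attain every tuple of values. ∎

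## 4. A model system

Let $L\ge2^{d+1}$. Take variables $z_1,\dots,z_c$ and blocks $w_{i,l}=(w_{i,l}^1,\dots,w_{i,l}^{d_i})$ for $0\le l\le L$. The *model* is the system
$$M_i=S_i(w)-z_i,\qquad S_i(w)=\sum_{l=0}^L\mu(w_{i,l}).$$

**Proposition 6.**

(a) If $F$ vanishes on $X_M$, and $\deg F<q$ in the finite case, then $F\in(M)$.

(b) If $k$ is algebraically closed or $a\le q-2$, then every $f\in W_a(M)$ extends.

*Proof.* (a) The polynomial $F(w,S(w))$ vanishes everywhere and has degree $\le\deg F$ in each variable. Hence it is zero, and $F\in(M)$.

(b) We start with an observation.

> (∗) Let $e\le d$. Given $2^d$ nonzero scalars $m_l$, and a scalar $b_J$ for each nonempty $J\subset[e]$, there are vectors $\rho_l\in k^e$ with $\sum_lm_l\prod_{j\in J}\rho_l^j=b_J$ for all such $J$.

To see this, assign to each $J$ its own index $l$, and take that $\rho_l$ to be supported on $J$. It affects only the equations indexed by subsets of $J$. Set the unused $\rho_l$ equal to zero, and solve the equations in order of decreasing $|J|$.

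Give $w_{i,l}^j$ the *colour* $j$, and give $z_i$ degree one in each of the colours $1,\dots,d_i$. Since $X_M$ is a graph, $f$ is a function of $w$. Varying only the $w$-variables of one colour gives a flat. So $f$ is given by a polynomial in $w$ of degree $\le a$ in each colour.

In this polynomial, repeatedly replace $\mu(w_{i,0})$ by $z_i-\sum_{l\ge1}\mu(w_{i,l})$. We obtain a polynomial $F(w,z)$ that represents $f$, has degree $\le a$ in each colour, and has no monomial divisible by any $\mu(w_{i,0})$. Suppose that $\deg F>a$, and let $G$ be the top homogeneous part of $F$. We show that $G=0$, which is a contradiction. Fix disjoint sets $A,B\subset\{1,\dots,L\}$ of size $2^d$.

*Step 1. If $S(u)=0$, and $\mu(u_{i,l})\neq0$ for all $i$ and all $l\in B$, then $G(u,\zeta)=0$ for every $\zeta\in k^c$.*

Put $w_{i,l}^j=u_{i,l}^j(t_j+\rho_{i,l}^j)$, with $\rho_{i,l}=0$ for $l\notin B$. In $S_i(w)$, the coefficient of $\prod_{j\in[d_i]\setminus J}t_j$ is $\sum_l\mu(u_{i,l})\prod_{j\in J}\rho^j_{i,l}$. For $J=\emptyset$ this is $S_i(u)=0$. By (∗) we can therefore arrange that $S_i(w)=\zeta_it_1$ for all $i$.

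Together with $z=t_1\zeta$, this defines a flat. The pullback of $F$ has degree $\le a$ in each $t_j$ and represents a function of degree $\le a$. So its formal degree is at most $a$. Its part of degree $\deg F$ thus vanishes, and the value of that part at $t=(1,\dots,1)$ is $G(u,\zeta)$.

*Step 2. $G=0$.*

Fix $\zeta$, and fix values $y$ for the blocks with $l\ge1$, with all coordinates nonzero. Write $w_0=(w_{i,0})_i$, and put
$$g(w_0)=G(w_0,y,\zeta),\qquad \gamma_i=\sum_{l\ge1}\mu(y_{i,l}).$$
Take new blocks $v_i\in k^{d_i}$, where $v_i^j$ has colour $j$. Define $y(v)$ by multiplying $y_{i,l}^j$ by $1+\rho_{i,l}^jv_i^j$ for each $l\in A$. By (∗) we can choose $\rho$ so that
$$S_i(w_0,y(v))=\mu(w_{i,0})+\gamma_i-\mu(v_i).$$
The polynomial $G(w_0,y(v),\zeta)$ has degree $\le a$ in each colour. By Step 1, it vanishes whenever $\mu(v_i)=\mu(w_{i,0})+\gamma_i$ for all $i$.

Choose a finite subgroup $\Gamma\subset k^*$ of order $>a$. Average this polynomial over the scalings of each $v_i$ by elements of $\Gamma^{d_i}$ with product $1$. The surviving monomials are those in which the exponents within each $v_i$ are equal. So the average has the form $H(w_0,\mu(v_1),\dots,\mu(v_c))$, with $H(w_0,0)=g$.

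The polynomial $H\big(w_0,(\mu(w_{i,0})+\gamma_i)_i\big)$ vanishes everywhere and has degree $\le a$ in each colour, so it is zero. Hence $g$ lies in the ideal generated by the $\mu(w_{i,0})+\gamma_i$. These generators have coprime leading monomials, so they form a Gröbner basis. None of the leading monomials divides a monomial of $g$. Therefore $g=0$.

Thus $G$ vanishes at all points with nonzero coordinates. Its degree in each variable is at most $a<|k^*|$, so $G=0$. ∎

Call an affine map $\phi:k^m\to V$ *modelled* if $\phi=\psi\circ\theta$, where $\psi,\theta$ are affine and $P\circ\psi$ is a model. Restrictions of modelled maps to affine subspaces are modelled.

**Lemma 7.** Let $m$ and $s$ be bounded. If $P$ has large rank, then the affine maps $k^m\to V$ that are not modelled form an $s$-small set.

*Proof.* Take $L=2^{d+1}+N(m)+m$. Every system $R$ on $k^m$ equals $M\circ\theta$ for an injective affine map $\theta$. Indeed, put $z=0$ and use one block for each term of each $R_i$. To ensure injectivity, use $m$ further blocks of the form $(t_j,0,\dots,0)$. Set all other blocks to zero.

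Choose affine coordinates on the model space in which $\theta(t)=(t,0)$. The finite case now follows from Lemma 5. In the closed case, the maps that do not factor through this model form a constructible set. Its codimension is at least $s$, by the finite case, the Lang–Weil estimate and (F5). ∎

## 5. The Nullstellensatz, and extension for $a\le q-2$

Let $Q$ be a homogeneous system on a space $U_1$ of bounded dimension; we allow $U_1=0$. Put $U=k^c\times U_1$, with coordinates $x=(\xi,u)$.

**Lemma 8.** Let $s$ be bounded, and let $P$ have large rank. There is a linear map $\iota:U\to V$ with the following properties.

1. The part of degree $d_i$ of $P_i\circ\iota$ is $\xi_i^{d_i}+Q_i(u)$.
2. For all affine $\pi:k^2\to V$ outside an $s$-small set, the map $(x,t)\mapsto\iota x+\pi(t)$ is modelled.

*Proof.* Put $N=N(\dim U)$. By Theorem 2, the maps $\iota$ satisfying the first condition have density $\ge q^{-N-1}$, or form a nonempty closed set of codimension $\le N$. By Lemma 7, the pairs $(\iota,\pi)$ that are not modelled form an $(s+N+1)$-small set. Conclude by averaging, or by the fibre dimension theorem. ∎

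Call $\pi$ *good* if the map in condition 2 is modelled. Call $y\in V$ *good* if $x\mapsto\iota x+y$ is modelled. If $y$ is bad, then so is every $\pi$ with $\pi(0)=y$. Hence the bad $y$ form an $s$-small set.

Put $P'(x,y)=P(\iota x+y)$. Then $P'_i$ is $\xi_i^{d_i}$ plus terms of smaller total degree in $\xi$. So $P'$ is a Gröbner basis with leading monomials $\xi_i^{d_i}$, and it remains one after any affine substitution for $y$.

Call a polynomial *normal* if it has degree $<d_i$ in $\xi_i$ for each $i$. A normal polynomial in the ideal is zero. Division writes any $F$ as $F^\flat+\sum G_iP_i'$, where $F^\flat$ is normal, $\deg F^\flat\le\deg F$, and $\deg G_i\le\deg F-d_i$.

*Proof of Theorem 3.* Take $U_1=0$ and $s=2$. Let $F^\flat(x,y)$ be the remainder of $F(\iota x+y)$. If $y$ is good, Proposition 6(a) shows that $F^\flat(\cdot,y)$ lies in the ideal generated by $P'(\cdot,y)$. Hence $F^\flat(\cdot,y)=0$.

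So the coefficients of $F^\flat$, as polynomials in $y$, vanish outside a $2$-small set. They are therefore zero. (In the finite case, a nonzero polynomial of degree $<q$ is nonzero on a set of density $\ge1/q$.) Setting $x=0$ in the division formula gives the required expression for $F$.

For sharpness, let $\ell\neq0$ be a linear form. Theorem 2(a), applied to $(P,\ell)$, gives a flat $\phi(t)$ with $\ell\circ\phi=t$. So $\ell^q-\ell\notin(P)$. ∎

For the rest of this section, $k$ is algebraically closed or $a\le q-2$. Fix $a+1$ distinct nonzero *nodes* $t\in k$. Fix scalars $\omega_t$ such that $g(0)=\sum_t\omega_tg(t)$ for all one-variable polynomials $g$ of degree $\le a$.

**Lemma 9.** Let $\Phi$ be a function on a vector space $Y$, and let $s\ge6$. Suppose that $\Phi\circ\pi$ is a polynomial of degree $\le a$ for all affine $\pi:k^2\to Y$ outside an $s$-small set. Then $\Phi$ agrees with a polynomial of degree $\le a$ outside an $(s-1)$-small set.

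*Proof.* Say that a parametrized line or plane *passes* if $\Phi$ is a polynomial of degree $\le a$ on it. The failing lines, viewed as pairs (point, direction), form an $s$-small set.

Put $\Phi_v(x)=\sum_t\omega_t\Phi(x+tv)$, and fix $x$. If the lines $(x+tv,v')$ and $(x+tv',v)$ pass for all nodes $t$, then
$$\Phi_v(x)=\sum_{t,t'}\omega_t\omega_{t'}\Phi(x+tv+t'v')=\Phi_{v'}(x).$$
This holds for all $(v,v')$ outside an $(s-2)$-small set. So there is a value $\Phi'(x)$ that equals $\Phi_v(x)$ for all $v$ outside an $(s-2)$-small set.

Let $\pi$ be any plane, and let $Z\subset k^2$ be finite. Outside an $(s-5)$-small set, a plane $\pi'$ has two properties: $\pi+t\pi'$ passes for every node $t$, and
$$\Phi'\circ\pi=\sum_t\omega_t\,\Phi\circ(\pi+t\pi')\quad\text{on }Z.$$
As $Z$ is arbitrary, $\Phi'$ has degree $\le a$ on every plane. By (F2), it is a polynomial of degree $\le a$.

Finally, if $\Phi(x)\ne\Phi'(x)$, then the line $(x,v)$ fails for all $v$ outside an $(s-2)$-small set. So these points $x$ form an $(s-1)$-small set. ∎

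*Proof of Theorem 1(a) for closed fields and for $a\le q-2$.* By (F4), choose $Q$ of rank large enough for Theorem 3. Apply Lemma 8 with $s=cd^2+6$. Let $f\in W_a(P)$, and put $f'(x,y)=f(\iota x+y)$.

Each system $P'(\cdot,y)$ has rank $\ge\operatorname{rk}Q$. By Theorem 3, at most one normal polynomial of degree $\le a$ on $U$ agrees with $f'(\cdot,y)$ on the zero set of $P'(\cdot,y)$. Let $\Phi(\cdot,y)$ be this polynomial if it exists, and $0$ otherwise. By Proposition 6(b) and division, it exists for every good $y$.

In the same way, if $\pi$ is good, then $f'(x,\pi(t))$ is the restriction of a normal polynomial of degree $\le a$ in $(x,t)$. By uniqueness, that polynomial represents $\Phi(x,\pi(t))$. So $\Phi$ has degree $\le a$ on every plane in $U\times V$ whose $V$-component is good. Lemma 9 now gives a polynomial $\Phi'$ of degree $\le a$ such that $g=f'-\Phi'\in W_a(P')$ has $(s-2)$-small support in $U\times V$.

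Fix $z\in X_{P'}$. The directions $v$ for which $t\mapsto z+tv$ is a flat include $v=0$, and they are defined by at most $cd$ equations of degree $\le d$. The directions for which $z+tv$ lies in the support of $g$ for some node $t$ form an $(s-3)$-small set. By (F3), some direction lies in the first set but not in the second. For this direction, $g(z)=\sum_t\omega_tg(z+tv)=0$.

Hence $f(y)=\Phi'(0,y)$ on $X_P$. ∎

## 6. The range $q-1\le a\le q+\delta-2$

Let $k=\mathbb F_q$. We induct on $a$ through these $\delta$ values. Each step enlarges the rank bound polynomially, so the bound remains bounded. Assume, then, that for all $a'<a$ the functions in $W_{a'}$ extend whenever the rank is large.

**Lemma 10.** If $P$ has large rank, then a reduced polynomial $F$ of degree $<\delta$ vanishing on $X_P$ is zero.

*Proof.* For $\lambda\in k$ we have
$$\mathbb E\,1_{X_P}\chi(\lambda F)=q^{-c}\sum_{\nu\in k^c}\mathbb E\chi(\nu\cdot P+\lambda F).$$
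The left side does not depend on $\lambda$. The averages with $\nu\ne0$ have modulus $\le\varepsilon$, because the differencing in Lemma 4 kills $F$. So $|\mathbb E\chi(\lambda F)-1|\le2q^c\varepsilon$. Averaging over $\lambda$ gives $\Pr[F\neq0]\le2q^c\varepsilon<q^{-\delta}$.

If $F\ne0$, choose a monomial of top degree. However the variables outside this monomial are fixed, $F$ remains a nonzero function of fewer than $\delta$ variables. So $\Pr[F\ne0]\ge q^{-\delta}$, a contradiction. ∎

**Lemma 11.** Let $P$ be any system and $0\neq f\in W_a(P)$. Let $b$ be the largest degree of $f$ on a flat. Among all affine maps $k^d\to V$, the flats on which $f$ has degree $b$ have density at least $q^{-D}$, where $D=d+dN(2d+1)$.

*Proof.* We have $b/(q-q/p)\le2(q+d-2)/q\le d$. By (F2), there is a flat $x+\sum_{j=1}^ds_ju_j$ on which the reduced polynomial of $f$ contains a monomial $s^\gamma$ with $|\gamma|=b$.

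Consider the tuples $(v_0,\dots,v_d)$ for which
$$x+\sum_{j=1}^d s_ju_j+\sum_{j=0}^dt_jv_j$$
is a flat. The zero tuple is one of them. By Warning's theorem, they have density $\ge q^{-dN(2d+1)}$.

On such a flat, $f$ has degree $\le b$. Substitute $t_0=1$ and $s_j=\lambda_jt_j$. The coefficient of $t^\gamma$ is then a reduced polynomial in $\lambda$ that contains $\lambda^\gamma$, so it is nonzero for some $\lambda\in k^d$. Reducing exponents of $t$ only produces terms of degree $<b$. Hence $f$ has degree $b$ on the flat $x+v_0+\sum_{j\ge1}t_j(v_j+\lambda_ju_j)$. Each flat arises in this way from at most $q^d$ tuples. ∎

**Lemma 12.** Let $f\in W_a(P)$, and let $\theta$ be an affine map such that $P\circ\theta$ has large rank. If $f\circ\theta$ extends, then $f$ extends.

*Proof.* Choose a flag from the image of $\theta$ up to $V$. The rank of $P$ is large on every member of the flag. So we may assume that the image is a hyperplane $\ell=0$.

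List the elements of $k$ as $b_0=0,b_1,\dots,b_{q-1}$. After subtracting a polynomial, $f$ vanishes where $\ell=b_0$. Suppose that $f$ vanishes where $\ell\in\{b_0,\dots,b_{j-1}\}$. We claim that $f$ has degree $\le a-j$ on all flats in the slice $\ell=b_j$.

If not, Lemma 11 applied to the slice gives flats of the slice on which $f$ has degree $>a-j$. These have density $\ge q^{-D-d-1}$ among all affine maps $k^d\to V$. By Lemma 5 for $(P,\ell)$, one of them extends to a flat $\psi:k^{d+1}\to V$ with $\ell\circ\psi=b_j+t_{d+1}$. The reduced polynomial $f\circ\psi$ has degree $\le a$ and is divisible by $\prod_{i<j}(t_{d+1}+b_j-b_i)$. So its restriction to $t_{d+1}=0$ has degree $\le a-j$. This contradiction proves the claim.

The rank of $P$ is the same on all slices. By induction on $a$, the function $f$ agrees on the slice with a polynomial $G$ of degree $\le a-j$. Subtract $G\prod_{i<j}(\ell-b_i)/(b_j-b_i)$ from $f$, and continue with $j+1$. ∎

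*Completion of the inductive step.* Choose a system $Q$, on a space $V_0$ of bounded dimension, whose rank is large enough for Lemmas 10 and 12. Put $L=N(\dim V_0)$, and define
$$R_i(x,w)=Q_i(x)-\sum_{l=1}^L\mu(w_{i,l}),\qquad w_{i,l}\in k^{d_i}.$$
If $P$ has large rank, then $R$ is a pullback of $P$, by Theorem 2. So by Lemma 12 it suffices to show that every $f\in W_a(R)$ extends.

Every system used below restricts to $Q$ on $V_0$, so Lemmas 10 and 12 apply to it. In particular, a function in its space $W_a$ extends if it vanishes on $X_Q$.

*Step 1. After subtracting a polynomial of degree $\le a$, the function $f$ depends on each block only through $\mu$.*

Let $\mathcal T$ be the group that scales each block by elements of $(k^*)^{d_i}$ with product $1$. Its order is prime to $p$. For $\tau\in\mathcal T$, the function $f\circ\tau-f$ vanishes on $X_Q$, so it extends. By averaging, we may assume that $f$ is $\mathcal T$-invariant.

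We treat the blocks one at a time. Let $w=(w^1,\dots,w^e)$ be the next block, and put $X'=X_R\cap\{w=0\}$. Where $\mu(w)\ne0$, invariance already shows that $f$ depends on $w$ only through $\mu(w)$. The rest of $X_R$ is $\{\mu(w)=0\}\times X'$, and there $f$ depends on $w$ only through its support. So on this set there is a unique expansion
$$f=\sum_{J\subsetneq[e]}f_J\prod_{j\in J}(w^j)^{q-1},\qquad f_J:X'\to k.$$

Let $J\ne\emptyset$, and pick $j\notin J$. On the hyperplane $w^j=0$, the system does not involve $w$. There $f-f|_{w=0}$ lies in $W_a$ and vanishes on $X_Q$, so it extends. Comparing coefficients shows that $f_J$ is the restriction of a reduced polynomial $F_J$ with
$$\deg F_J\le a-|J|(q-1)<\delta .$$
By Lemma 10, $F_J$ is unique, and hence $\mathcal T$-invariant.

Let $w'$ be a block that has already been treated. On each coordinate hyperplane of $w'$, the function $f_J$ is independent of $w'$. By Lemma 10, so is the restriction of $F_J$ to that hyperplane. Every monomial of $F_J$ omits some variable of $w'$, since its degree is $<\delta$. Therefore $F_J$ does not involve $w'$.

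Now subtract $\sum_{J\neq\emptyset}F_J\prod_{j\in J}(w^j)^{q-1}$ from $f$. This treats the block $w$. It preserves invariance, and it does not disturb the blocks already treated.

*Step 2. Merging the blocks.*

We now have $f=h\big(x,(\mu(w_{i,l}))_{i,l}\big)$, where $h(x,\sigma)$ is defined whenever $Q_i(x)=\sum_l\sigma_{i,l}$ for all $i$. For $x\in V_0$, let $\Phi(x)$ be the value of $h$ when $\sigma_{i,1}=Q_i(x)$ and $\sigma_{i,l}=0$ for $l>1$.

Take variables $s_i\in k^L$ and $y_i\in k^{d_i-1}$, and consider two linear substitutions:

- $w_{i,l}=(s_{i,l},y_i)$ for all $l$;
- $w_{i,1}=(\sum_ls_{i,l},\,y_i)$, and $w_{i,l}=0$ for $l>1$.

Both pull $R$ back to the same system
$$R'_i=Q_i(x)-\mu(y_i)\sum_ls_{i,l}.$$
The two pullbacks of $f$ agree on $X_Q$, so their difference extends. Thus there is a reduced polynomial $F$ of degree $\le a$ with
$$h\big(x,(s_{i,l}\,\mu(y_i))_{i,l}\big)-\Phi(x)=F(x,s,y)\quad\text{on }X_{R'}.\tag{1}$$

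For each $i$, scale the vector $s_i$ and the $d_i-1$ coordinates of $y_i$ by $d_i$ units with product $1$. These scalings preserve $X_{R'}$ and the left side of (1). So we may average $F$ over them.

Let $s_i^\alpha y_i^\beta$ be the part of a monomial of $F$ in the variables $(s_i,y_i)$. By invariance, the $d_i$ numbers $|\alpha|,\beta_1,\dots,\beta_{d_i-1}$ are congruent modulo $q-1$. We claim that they are equal.

* Suppose that some of them, but not all, are zero. Then all are multiples of $q-1$. So the coefficient of $s_i^\alpha y_i^\beta$ in $F$, a polynomial in the other variables, has degree $\le a-(q-1)<\delta$. The monomial survives on one of the subspaces $s_i=0$ or $y_i^j=0$. On that subspace, neither $R'$ nor the left side of (1) depends on $(s_i,y_i)$. So the coefficient vanishes on $X_{R'}\cap\{s_i=0,\ y_i=0\}$. By Lemma 10 it is zero, a contradiction.
* Suppose that all of them are positive. Then $\beta_j\le q-1$, and
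$$|\alpha|\le a-(d_i-1)\le q-1 .$$
Congruent numbers in $[1,q-1]$ are equal.

This proves the claim. It follows that $F=E\big(x,(s_{i,l}\mu(y_i))_{i,l}\big)$, where $E(x,\sigma)$ has degree $\le a$ when $\sigma_{i,l}$ is given weight $d_i$. Setting all $y_i^j=1$ in (1) gives $h=\Phi+E$. Therefore
$$f(x,w)=\Phi(x)+E\big(x,(\mu(w_{i,l}))_{i,l}\big)\quad\text{on }X_R,$$
and the last term is a polynomial of degree $\le a$.

*Step 3. $\Phi$ has degree $\le a$.*

Using one block for each term of each $Q_i$, we find an affine map $w(x)$ such that $x\mapsto(x,w(x))$ is a flat of $R$. Restricting the last identity to this flat shows that $\Phi$ has degree $\le a$ on $V_0$. So $f$ extends. This completes the proof of Theorem 1(a). ∎

## 7. Failure for $a\ge q+\delta-1$

Let $V=k^n$, assume that $d_1=\delta$, and put $a_0=q+\delta-1$.

Let $\mathcal O$ be the ring of Witt vectors of length two over $k=\mathbb F_q$. Then $p^2=0$ in $\mathcal O$, we have $\mathcal O/p\mathcal O=k$, and multiplication by $p$ identifies $k$ with $p\mathcal O$. For $x\in k$, let $[x]$ be the $q$-th power of any lift of $x$. It does not depend on the lift, it is multiplicative, and it satisfies $[x]^q=[x]$. We apply $[\,\cdot\,]$ to vectors coordinatewise.

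Lift $P_1$ to a polynomial $\hat P_1$ over $\mathcal O$ of degree $\le\delta$. Define $f_P:X_P\to k$ by
$$\hat P_1([x])=p\,f_P(x).$$

**Lemma 13.** Let $\phi:k^m\to V$ be affine and $R=P\circ\phi$, and define $f_R$ using any such lift $\hat R_1$. Then $f_P\circ\phi-f_R$ is the restriction to $X_R$ of a polynomial of degree $\le a_0$. Moreover, $f_P$ is weakly polynomial of degree $\le a_0$.

*Proof.* First suppose that a polynomial $G$ over $\mathcal O$ satisfies $G([t])\in p\mathcal O$ for all $t\in k^m$. Reduce its exponents using $[t_j]^q=[t_j]$. The result is reduced and vanishes modulo $p$ as a function, so its coefficients are divisible by $p$. Thus $G([t])/p$ is a function of degree $\le\deg G$.

Lift $\phi$ to an affine map $\hat\phi$ over $\mathcal O$, and put $C_j=\hat\phi_j^{\,q}-\hat\phi_j$. Then $[\phi_j(t)]=\hat\phi_j([t])+C_j([t])$, and $C_j([t])\in p\mathcal O$. Since $p^2=0$, Taylor's formula gives $\hat P_1([\phi(t)])-\hat R_1([t])=G([t])$, where
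$$G=\hat P_1\circ\hat\phi-\hat R_1+\sum_j\big((\partial_j\hat P_1)\circ\hat\phi\big)\,C_j .$$
This polynomial has degree $\le a_0$, and all the values $G([t])$ lie in $p\mathcal O$. This proves the first assertion.

If the image of $\phi$ lies in the set $X_P$, then $X_R=k^m$. The opening observation, applied to $\hat R_1$, shows that $f_R$ has degree $\le\delta$. So $f_P\circ\phi$ has degree $\le a_0$. ∎

**Lemma 14.** Let $\sigma_l=\mu(w_l)$, where $w_1,w_2,w_3\in k^\delta$. Let $R=(\sigma_1+\sigma_2+\sigma_3,0,\dots,0)$, with the obvious lift. Then $f_R$ is not the restriction of a polynomial of degree $<\delta q$.

*Proof.* Put
$$B=\frac{(\sigma_1+\sigma_2+\sigma_3)^q-\sigma_1^q-\sigma_2^q-\sigma_3^q}{p}\in\mathbb Z[\sigma].$$
On $X_R$ we have $(\sum_l[\sigma_l])^q=0$, so $f_R=-B$.

Suppose that $F$ has degree $<\delta q$ and restricts to $f_R$. Then $(F+B)(R_1^{q-1}-1)$ vanishes on all of $k^{3\delta}$. Its part of top degree is $BR_1^{q-1}$. In this part, the reduced monomial $\sigma_1^{q-1}\sigma_2^{q/p}\sigma_3^{q-q/p}$ has coefficient
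$$\frac1p\binom{2q-1}{q-1}\binom{q}{q/p}.$$
By Kummer's theorem, the first binomial coefficient is prime to $p$, and the second is divisible by $p$ exactly once. So the coefficient is nonzero in $k$. Reducing exponents lowers the degree, so it cannot cancel this monomial. This is a contradiction. ∎

*Proof of Theorem 1(b).* Choose a reduced monomial $u^\gamma$ of degree $a-a_0$ in $m=\lceil(a-a_0)/(q-1)\rceil$ variables. Note that $3\delta+m=O_d(a/q)$. The rank hypothesis ensures that $\dim V\ge m$, so we may choose independent linear forms $\ell=(\ell_1,\dots,\ell_m)$ on $V$. By Lemma 13, the function $f_P\,\ell^\gamma$ is weakly polynomial of degree $\le a$.

Apply Theorem 2(a) to $(P,\ell)$. It gives an affine map $\phi(w,u)$ with $\ell\circ\phi=u$ and $P\circ\phi=R(w)$, where $R$ is as in Lemma 14.

Suppose that $f_P\,\ell^\gamma$ is the restriction of a polynomial of degree $\le a$. By Lemma 13, the same is then true of $f_R(w)u^\gamma$ on $X_R\times k^m$. Taking the coefficient of $u^\gamma$ shows that $f_R$ is the restriction of a polynomial of degree $\le a_0$. But $\delta q-a_0=(\delta-1)(q-1)>0$, which contradicts Lemma 14. ∎
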